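\documentclass{elsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\begin{document}
\begin{frontmatter}
  \title{Pushing versus merging: a short proof of duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

  \begin{abstract}
    Lyaudet, Mazoit and Thomass\'e proved that if a set of partitions
    is pushing, then its closure under merging is strongly refining.
    This yields the duality between partitioning trees and brambles.
    We show that the closure is in fact pushing itself, and their
    theorem follows at once. This stronger statement is also easier to
    prove: when the pushing property is expressed for two sets of
    partitions, they can be closed one at a time.
  \end{abstract}
\end{frontmatter}

\section{Introduction}

A graph of large branchwidth has a tangle of large order~\cite{RS91},
and a graph of large tree-width has a bramble of large
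order~\cite{ST93}. Amini, Mazoit, Nisse and Thomass\'e~\cite{AMNT09}
placed such results in a common setting. Fix a set $\mathcal{P}$ of
partitions of a finite set $E$, and label the leaves of a tree with
the parts of some partition of $E$, which the tree is said to
\emph{display}. The branches at an internal node also partition $E$,
and we require all these node-partitions to lie in $\mathcal{P}$. The
partitions which can be displayed in this way form a set
$\mathcal{P}^\uparrow$. A duality theorem asserts that if no member of
$\mathcal{P}^\uparrow$ has only small parts, then a bramble certifies
this fact.

In~\cite{LMT10}, Lyaudet, Mazoit and Thomass\'e replace the
submodularity assumption of~\cite{AMNT09} with a combinatorial one,
the \emph{pushing} property. Their main theorem says that if
$\mathcal{P}$ is pushing, then $\mathcal{P}^\uparrow$ is
\emph{strongly refining}, and therefore satisfies duality. The
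difficulty lies in the refining property. They take a counter-example
which is minimal first for its size and then for its overlap, detach
an extremal node from each of two trees, and go through several cases
to reduce the overlap.

Later proofs deal with special cases or with other hypotheses.
Adler~\cite{Ad09} uses search trees to treat pushing sets which are
closed under coarsening, and Mazoit~\cite{Ma13} specialises the
approach of~\cite{LMT10} to tree-width with the help of Menger's
theorem. Diestel and Oum~\cite{DO21,DO19} prove and apply a duality
theorem for abstract separation systems. It assumes
\emph{separability}, which provides from the start a separation onto
which two whole trees can be shifted. Von Bergen and
Diestel~\cite{BD26} reach the same dichotomy from an order function
and a richness condition.

The aim of this note is a simpler proof of the theorem
of~\cite{LMT10}, with no additional hypothesis. It rests on the
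following fact: \emph{if $\mathcal{P}$ is pushing, then so is
$\mathcal{P}^\uparrow$}. The pushing property says that, of two
partitions, one can always be modified in a certain way. Compare a
single partition with a tree. If the partition cannot be modified,
then every node of the tree can, and hence so can the tree. This
argument uses nothing about the origin of the single partition, so we
may run it a second time, with the roles exchanged, to compare two
trees.

Modifying all the nodes of a tree by the same set is a known device.
It is the shifting of~\cite[Lemma~4.2]{DO21}, and it appears for
tree-decompositions in~\cite{BD02,Ma13}. An alternative between a
partial move on one side and a full move on the other is already
present in the definition of weak submodularity of~\cite{AMNT09}. What
we add is the use of two sets of partitions, and the resulting closure
theorem.

Section~\ref{sec:brambles} contains the definitions.
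Section~\ref{sec:refining} recalls from~\cite{LMT10}, with its proof,
the step from refinement to duality. The new argument is in
Section~\ref{sec:pushing}, and Section~\ref{sec:submodular} draws a
consequence for partition functions.

\section{Partitions and brambles}
\label{sec:brambles}

We keep the notation of~\cite{LMT10}. All partitions are partitions of
a fixed finite set $E$ into nonempty parts, and $X^c$ stands for
$E\setminus X$. Capital letters are subsets of $E$, Greek letters are
families of subsets, and bars denote concatenation. Thus $(\alpha|A)$
is the family $\alpha$ together with the set $A$. The family
$\alpha\setminus F$ consists of the nonempty sets $X\setminus F$ with
$X\in\alpha$. To \emph{push $F$ into $A$} is to replace the partition
$(\alpha|A)$ with the partition $(\alpha\setminus F|A\cup F)$.

\emph{Merging} two partitions $(\alpha|A)$ and $(A^c|\beta)$ produces
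the partition $(\alpha|\beta)$. For a set of partitions $\mathcal{P}$,
we let $\mathcal{P}^\uparrow$ be its closure under merging. As noted
in~\cite{LMT10}, this is the set described in the introduction: stars
display the members of $\mathcal{P}$, and each edge between two
internal nodes corresponds to one merge. We shall only work with
merges.

A family of sets \emph{meets} a partition if it contains one of its
parts. A \emph{$\mathcal{P}$-bramble} is a family of pairwise
intersecting subsets of $E$ which meets all the members of
$\mathcal{P}$. A \emph{set of small sets} is a family
$\mathcal{S}\subseteq 2^E$ which is closed under taking subsets. Its
members are \emph{small} and the other subsets of $E$ are \emph{big}.
A partition is \emph{small} if all its parts are small, and a bramble
is \emph{big} if all its members are big.

\begin{lem}[\cite{LMT10}]\label{lem:easy}
  The $\mathcal{P}$-brambles and the $\mathcal{P}^\uparrow$-brambles
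  are the same.
\end{lem}
\begin{pf}
  A family of pairwise intersecting sets contains at most one of $A$
  and $A^c$. So if it meets $(\alpha|A)$ and $(A^c|\beta)$, it meets
  $(\alpha|\beta)$. Every $\mathcal{P}$-bramble is therefore a
  $\mathcal{P}^\uparrow$-bramble. The converse holds because
  $\mathcal{P}\subseteq\mathcal{P}^\uparrow$.
  \hfill\strut\qed
\end{pf}

\section{From refining to dualising sets of partitions}
\label{sec:refining}

Let $\mathcal{Q}$ be a set of partitions. We call it \emph{dualising}
if, whatever the set of small sets, it has a small partition or a big
bramble. It clearly cannot have both.

We call $\mathcal{Q}$ \emph{strongly refining} if, whenever
$(\alpha|A)$ and $(B|\beta)$ are in $\mathcal{Q}$ and
$A\cap B=\emptyset$, one can turn $(\alpha|\beta)$ into a member of
$\mathcal{Q}$ by deleting elements from its sets and discarding the
sets which become empty. A set lying in both $\alpha$ and $\beta$
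occurs twice in $(\alpha|\beta)$, so that, as in~\cite{LMT10}, the
elements covered twice are those of $A^c\cap B^c$. The weaker
\emph{refining} property of~\cite{LMT10} also allows sets to be split.

\begin{thm}[\cite{LMT10}]\label{th:dual}
  Every strongly refining set of partitions $\mathcal{Q}$ is
  dualising.
\end{thm}
\begin{pf}
  Assume that no member of $\mathcal{Q}$ is small. The family of all
  nonempty big sets is then upward closed and meets every member of
  $\mathcal{Q}$. Let $Br$ be a minimal subfamily with these two
  properties. We show that its members pairwise intersect.

  Otherwise, $Br$ has two disjoint minimal members $A$ and $B$. The
  family $Br\setminus\{A\}$ is still upward closed, so it fails to
  meet some member of $\mathcal{Q}$. This member has the form
  $(\alpha|A)$, with no set of $\alpha$ in $Br$. In the same way we
  get $(B|\beta)\in\mathcal{Q}$ with no set of $\beta$ in $Br$. By
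  hypothesis, some member of $\mathcal{Q}$ has each of its parts
  included in a set of $\alpha$ or of $\beta$. As $Br$ is upward
  closed, it contains none of these parts, a contradiction.
  \hfill\strut\qed
\end{pf}

\section{Pushing pairs of sets of partitions}
\label{sec:pushing}

Let $\mathcal{P}$ and $\mathcal{Q}$ be two sets of partitions. The
pair $(\mathcal{P},\mathcal{Q})$ is \emph{pushing} if, for all
$(\alpha|A)\in\mathcal{P}$ and $(B|\beta)\in\mathcal{Q}$ with
$A^c\cap B^c\neq\emptyset$, some nonempty $F\subseteq A^c\cap B^c$
satisfies
\[
  (\alpha\setminus F|A\cup F)\in\mathcal{P}
  \qquad\text{or}\qquad
  (B\cup F|\beta\setminus F)\in\mathcal{Q}.
\]
This condition is symmetric in $\mathcal{P}$ and $\mathcal{Q}$. A set
$\mathcal{P}$ is \emph{pushing} in the sense of~\cite{LMT10} exactly
when the pair $(\mathcal{P},\mathcal{P})$ is.

\begin{lem}\label{lem:key}
  If $(\mathcal{P},\mathcal{Q})$ is pushing, then so is
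  $(\mathcal{P},\mathcal{Q}^\uparrow)$.
\end{lem}
\begin{pf}
  Let $(\alpha|A)\in\mathcal{P}$ and
  $(B|\beta)\in\mathcal{Q}^\uparrow$ be such that $O=A^c\cap B^c$ is
  nonempty. We may assume that
  \begin{equation}\label{eq:stuck}
    (\alpha\setminus F|A\cup F)\notin\mathcal{P}
    \quad\text{for every nonempty }F\subseteq O.
  \end{equation}
  We show that the whole of $O$ can then be pushed into $B$. More
  generally, we prove that
  \begin{equation}\label{eq:push}
    \text{if }(D|\delta)\in\mathcal{Q}^\uparrow
    \text{ and }B\subseteq D,\text{ then }
    (D\cup O|\delta\setminus O)\in\mathcal{Q}^\uparrow,
  \end{equation}
  by induction on the number of merges needed to build $(D|\delta)$
  from $\mathcal{Q}$.
  \begin{itemize}
  \item Suppose that $(D|\delta)\in\mathcal{Q}$. If
    $A^c\cap D^c=O\setminus D$ is nonempty, the pushing property
    and~\eqref{eq:stuck} give a nonempty $F\subseteq O\setminus D$
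    with $(D\cup F|\delta\setminus F)\in\mathcal{Q}$. Repeat with this
    new partition until all of $O$ has been pushed into $D$.

  \item Otherwise $(D|\delta)=(D|\mu|\gamma)$ is obtained by merging
    two partitions $(D|\mu|C^c)$ and $(C|\gamma)$ which need fewer
    merges. Since $B\subseteq D\subseteq C$, the induction hypothesis
    applies to both, and $\mathcal{Q}^\uparrow$ contains
    \[
      (D\cup O\,|\,\mu\setminus O\,|\,C^c\setminus O)
      \qquad\text{and}\qquad
      (C\cup O\,|\,\gamma\setminus O).
    \]
    Merging these gives $(D\cup O|\delta\setminus O)$. (If
    $C^c\setminus O$ is empty, it is discarded, $\gamma\setminus O$ is
    empty too, and the first partition is already the required one.)
    \hfill\strut\qed
  \end{itemize}
\end{pf}

\begin{thm}\label{th:closure}
  If $(\mathcal{P},\mathcal{Q})$ is pushing, then so is
  $(\mathcal{P}^\uparrow,\mathcal{Q}^\uparrow)$. In particular, if
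  $\mathcal{P}$ is pushing, then so is $\mathcal{P}^\uparrow$.
\end{thm}
\begin{pf}
  Apply Lemma~\ref{lem:key} to $(\mathcal{P},\mathcal{Q})$ and then,
  by symmetry, to $(\mathcal{Q}^\uparrow,\mathcal{P})$.
  \hfill\strut\qed
\end{pf}

The theorem of Lyaudet, Mazoit and Thomass\'e follows.

\begin{thm}\label{th:main}
  Let $\mathcal{P}$ be pushing. Then $\mathcal{P}^\uparrow$ is
  strongly refining, and hence dualising: for every set of small sets,
  there is a big $\mathcal{P}$-bramble if and only if
  $\mathcal{P}^\uparrow$ has no small partition.
\end{thm}
\begin{pf}
  Take $(\alpha|A)$ and $(B|\beta)$ in $\mathcal{P}^\uparrow$ with
  $A\cap B=\emptyset$. As long as $A\cup B\neq E$,
  Theorem~\ref{th:closure} lets us push a nonempty subset of
  $A^c\cap B^c$ into $A$ or into $B$ without leaving
  $\mathcal{P}^\uparrow$. This keeps $A$ and $B$ disjoint, and only
  deletes elements from the sets of $\alpha$ and $\beta$. We end with
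  $B=A^c$, and merging the two partitions gives the required member of
  $\mathcal{P}^\uparrow$. Duality now follows from
  Theorem~\ref{th:dual} and Lemma~\ref{lem:easy}.
  \hfill\strut\qed
\end{pf}

\section{Weakly submodular partition functions}
\label{sec:submodular}

The proof is complete, and we close with a by-product. Let $\Psi$
assign a value in $\mathbb{R}\cup\{+\infty\}$ to each partition, and
let $\mathcal{P}_k=\{\mu\;;\;\Psi(\mu)\leq k\}$.
Following~\cite{LMT10}, $\Psi$ is \emph{weakly submodular} if, for all
partitions $(\alpha|A)$ and $(B|\beta)$ with
$A^c\cap B^c\neq\emptyset$, some nonempty $F\subseteq A^c\cap B^c$
satisfies
\[
  \Psi(\alpha\setminus F|A\cup F)\leq\Psi(\alpha|A)
  \qquad\text{or}\qquad
  \Psi(B\cup F|\beta\setminus F)\leq\Psi(B|\beta).
\]
Each $\mathcal{P}_k$ is then pushing, so Theorem~\ref{th:main} applies
to it. This is how the dualities for tree-width, branchwidth and
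rankwidth are obtained in~\cite{LMT10}.

Let $\Psi^\uparrow(\mu)$ be the least $k$ such that
$\mu\in\mathcal{P}_k^\uparrow$, which exists since $\Psi$ takes
finitely many values. In other words, $\Psi^\uparrow(\mu)$ is the
least width of a tree displaying $\mu$, where the width is the largest
value of $\Psi$ on a node-partition.

\begin{cor}
  If $\Psi$ is weakly submodular, then so is $\Psi^\uparrow$.
\end{cor}
\begin{pf}
  A function $\Psi$ is weakly submodular if and only if all the pairs
  $(\mathcal{P}_k,\mathcal{P}_l)$ with
  $k,l\in\mathbb{R}\cup\{+\infty\}$ are pushing. The direct
  implication is immediate, and for the converse we take
  $k=\Psi(\alpha|A)$ and $l=\Psi(B|\beta)$. Since
  $\{\mu\;;\;\Psi^\uparrow(\mu)\leq k\}=\mathcal{P}_k^\uparrow$, the
  result follows from Theorem~\ref{th:closure}.
  \hfill\strut\qed
\end{pf}

\section{Conclusion}

We have kept the framework of~\cite{LMT10} and its construction of
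brambles, and replaced its central proof. The gains are the following.
\begin{itemize}
\item Only one tree is handled at a time, and the same set is pushed
  at all its nodes. A plain induction on merges thus replaces the
  decomposition lemma, the doubly minimal counter-example and the case
  analysis on overlaps.

\item The authors of~\cite{LMT10} point out that their induction needs
  the strong form of refinement. Here no notion of refinement enters
  the induction. The strong form is simply what the last step
  produces.

\item The result is stronger. The pushing property itself passes from
  $\mathcal{P}$ to $\mathcal{P}^\uparrow$, whether or not the two
  chosen parts are disjoint, and weak submodularity passes from $\Psi$
  to $\Psi^\uparrow$.
\end{itemize}

\end{document}
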